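\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ka}{\mathcal A}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kt}{\mathcal T}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\im}{im}

\title[Deformations of non-K\"ahler Calabi--Yau manifolds]
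{Non-K\"ahler Calabi--Yau manifolds: smooth universal deformations and periods from one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold with trivial canonical bundle and degenerate Fr\"olicher spectral sequence. We give a short proof that its Kuranishi family is smooth and universal and that the nearby fibres inherit the properties of $X$. The family and its holomorphic volume forms come from one application of the inverse function theorem. Integrability follows from the Leibniz rule and the fact that no non-zero exact form is $\delbar^*$-closed. No Lie brackets or obstruction classes occur.

The same construction yields the local Torelli theorem in the symplectic case. We also include a condensed proof of the structure theorem for the Albanese map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
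\tableofcontents

\section{Introduction}
By the theorem of Bogomolov, Tian and Todorov \cite{Bog,Tian,Tod}, a compact K\"ahler manifold with trivial canonical bundle has unobstructed deformations. The K\"ahler metric can be traded for a cohomological hypothesis, and Anthes, Cattaneo, Rollenske and Tomassini \cite[\S\S3--4]{ACRT} arrive at the following statement.

\begin{thm}\label{thm: main}
Let $X$ be a compact complex manifold with trivial canonical bundle. Assume that its Fr\"olicher spectral sequence degenerates at $E_1$, as it does when $X$ satisfies the $\del\delbar$-Lemma.
\begin{enumerate}
\item The Kuranishi space $\Def(X)$ is smooth and the Kuranishi family is universal.
\item Sufficiently small deformations of $X$ have trivial canonical bundle and degenerate Fr\"olicher spectral sequence. If $X$ satisfies the $\del\delbar$-Lemma, or carries a holomorphic symplectic form, then so do they.
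\item If $X$ carries a holomorphic symplectic form, then the period map
\[\kp\colon\Def(X)\to\Grass\bigl(h^{2,0}(X),H^2(X,\IC)\bigr),\qquad t\mapsto H^{2,0}(X_t),\]
is an immersion.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. The difficult point is smoothness, and our argument for it runs as follows. A decomposable $n$-form $\Psi$ close to a holomorphic volume form of $X$ is determined by its components of types $(n,0)$ and $(n-1,1)$, and these can be chosen freely. We choose them so that the components of $d\Psi$ of types $(n,1)$ and $(n-1,2)$ are $\delbar^*$-closed. By the Leibniz rule, the lowest order term of $d\Psi$ in the deformation parameter has no other components. This term is therefore exact and $\delbar^*$-closed, and degeneration forces it to vanish. Hence $d\Psi=0$, and $\Psi$ defines a complex structure. The details are in Section~\ref{sect: criterion} and Proposition~\ref{prop: family}.

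The earlier proofs known to us take one of four routes.
\begin{itemize}
\item The classical proof \cite{Tian,Tod} solves the Maurer--Cartan equation order by order with the Tian--Todorov bracket identity and the $\del\delbar$-Lemma. Its refinements \cite{LRW,WX,Zhang} extend the volume form along with the Beltrami differential, by way of that identity or the related Cartan formulas. Wan and Xia \cite{WX} obtain smoothness in this manner from partial degeneration.
\item Ran and Kawamata \cite{Ran,Kaw} combine the $T^1$-lifting theorem with the freeness of Hodge cohomology over Artinian bases.
\item Katzarkov, Kontsevich and Pantev \cite{KKP}, and Iacono and Manetti \cite{IM}, show that the Kodaira--Spencer algebra is homotopy abelian. The proof in \cite{ACRT} relies on \cite{KKP}, and then on Wavrik's criterion \cite{Wav} for universality.
\item Goto \cite{Goto} deforms the closed form itself. He locates the successive obstructions in a subcomplex of the de Rham complex by a commutator calculus with generalised Nijenhuis tensors, and then proves convergence.
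\end{itemize}

Goto's work is the closest to ours. To him we owe the idea of deforming $\Psi$ and of using that the error term is exact. The operator $\delbar^*G\del$ used below appears in the formulas of Liu--Zhu \cite{LZ} and Liu--Shen \cite{LS}, which extend forms along a \emph{given} integrable deformation of a K\"ahler manifold. Solving an auxiliary equation first and checking integrability afterwards is Kuranishi's strategy \cite{Kur}.

What we add is Proposition~\ref{prop: closed}, a criterion for closedness that does not presuppose integrability. It takes the place of the bracket identities and of the inductive removal of obstructions. Because the resulting family comes with its periods, universality and the local Torelli theorem follow in a few lines each (Sections~\ref{sect: universal} and~\ref{sect: torelli}). The criterion also gives the stability statements (Section~\ref{sect: stability}). The independent theorem of \cite{ACRT} on the Albanese map is treated in Section~\ref{sect: albanese}, where we only shorten the original argument.

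\subsection*{Notation and standard facts}
Throughout, $X$ is a connected compact complex manifold of dimension $n$ with a fixed Hermitian metric. We write $\ka^{p,q}$ for the smooth $(p,q)$-forms, $\kh^{p,q}$ for the $\delbar$-harmonic ones, and $G$ for the Green operator of the $\delbar$-Laplacian. We put $F^p=\bigoplus_{r\geq p}\ka^{r,*}$ and let $\pi_p$ be the projection onto $F^p$. Note that $\pi_p$ commutes with $\delbar$ and $\delbar^*$.

Deformations are taken over arbitrary germs of complex spaces, and their isomorphisms induce the identity on $X$. A deformation is \emph{universal} if every deformation is induced from it by a unique map of germs.

Besides basic Hodge theory and the semicontinuity of Hodge numbers \cite{Voisin}, the proof of Theorem~\ref{thm: main} uses the following general facts. None of them involves the canonical bundle.
\begin{itemize}
\item[(D)] The Fr\"olicher spectral sequence degenerates at $E_1$ if and only if $F^p\cap\im d=dF^p$ for all $p$ \cite[1.3.2]{Del}. The $\del\delbar$-Lemma is equivalent to degeneration together with $H^k(X,\IC)=F^pH^k\oplus\overline{F^{k-p+1}H^k}$ for all $p$ and $k$ \cite[5.21]{DGMS}.
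\item[(N)] An almost complex structure of class $C^4$, whose $(1,0)$-forms $\theta$ satisfy $(d\theta)^{0,2}=0$, has holomorphic charts of class $C^4$. This is the Newlander--Nirenberg theorem; see \cite{Web} for a sharper form.
\item[(K)] There is a deformation of $X$ over a closed analytic subgerm $\Def(X)$ of $(H^1(X,\kt_X),0)$, the Kuranishi family, from which every deformation of $X$ is induced \cite{Kur,Dou}.
\end{itemize}

\section{A criterion for closedness}\label{sect: criterion}
In this section we assume only that the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$. The hypothesis will be used in the following form.

\begin{lem}\label{lem: exact}
If $\eta$ is $d$-exact and $\delbar^*\eta=0$, then $\eta=0$.
\end{lem}
\begin{proof}
Otherwise, let $p$ be maximal with $\eta\in F^p$. By (D) we have $\eta=d\xi$ with $\xi\in F^p$, so the component $\eta^{p,*}=\delbar\xi^{p,*}$ is $\delbar$-exact. It is also $\delbar^*$-closed, hence zero. This contradicts the choice of $p$.
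\end{proof}

Consider the operator
\[L=1+\delbar^*G\del.\]
Since $L-1$ has bidegree $(1,-1)$, it is nilpotent, and $L$ is an automorphism of each $F^p$. From $(\delbar^*)^2=0$ and $\delbar^*\delbar\,\delbar^*G=\delbar^*$ we get
\begin{equation}\label{eq: L}
\delbar^*L=\delbar^*,\qquad \delbar^*\delbar L=\delbar^*d.
\end{equation}

We complete all spaces of sections in the Sobolev norm $W^{n+5,2}$, without changing notation. Then products are continuous, all sections are of class $C^4$, and $L^{\pm1}$ are bounded. By a \emph{family} we mean a holomorphic map from a ball $B$, centred at the origin of some $\IC^N$, to such a space, whose Taylor coefficients at $0$ are smooth sections. We shrink $B$ whenever needed.

View $\phi\in\ka^{0,1}(\kt_X)$ as a bundle map from $(1,0)$-forms to $(0,1)$-forms. Let $E_\phi$ be the automorphism of the exterior algebra bundle given by
\[dz_i\mapsto\theta_i:=dz_i+\phi(dz_i),\qquad d\bar z_i\mapsto d\bar z_i.\]
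It is polynomial in $\phi$, with inverse $E_{-\phi}$. Let $F^p_\phi=E_\phi F^p$ denote the forms, of any regularity, that are locally sums of terms with at least $p$ factors $\theta_i$. In each summand of the Leibniz rule at most one of these factors is differentiated, so for every $\phi$, integrable or not,
\begin{equation}\label{eq: Leibniz}
dF^p_\phi\subset F^{p-1}_\phi.
\end{equation}

\begin{prop}\label{prop: closed}
Let $\phi_t$ be a family in $\ka^{0,1}(\kt_X)$ with $\phi_0=0$, and let $\alpha_t$ be a family of forms. Suppose that for some $p$ and all $t$
\[d\alpha_t\in F^p_{\phi_t}\qquad\text{and}\qquad\delbar(\pi_pL\alpha_t)=0.\]
Then $d\alpha_t=0$.
\end{prop}
\begin{proof}
If not, let $\eta\neq0$ be a Taylor coefficient of $d\alpha_t$ of least total degree in $t$. It is exact. As $E_{-\phi_t}=1+O(t)$, it is also a coefficient of $E_{-\phi_t}d\alpha_t\in F^p$, so $\eta=\pi_p\eta$. By \eqref{eq: L},
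\[\delbar^*\pi_p\,d\alpha_t=\delbar^*\delbar\,\pi_pL\alpha_t=0.\]
Hence $\delbar^*\eta=0$, contradicting Lemma~\ref{lem: exact}.
\end{proof}

\section{The universal family and its fibres}
We now suppose in addition that $X$ has a nowhere vanishing holomorphic $n$-form $\Omega$. Contraction with $\Omega$ identifies $\kt_X$ with $\Omega^{n-1}_X$, so $N:=\dim\kh^{n-1,1}$ equals $h^1(X,\kt_X)$.

\subsection{Construction of the family}
The equation we solve for a function $f$ and a tensor $\phi\in\ka^{0,1}(\kt_X)$ is
\begin{equation}\label{eq: main}
\pi_{n-1}L(fE_\phi\Omega)=\Omega+t,\qquad t\in\kh^{n-1,1}.
\end{equation}

\begin{prop}\label{prop: family}
Over a ball $B\subset\kh^{n-1,1}$ there is a deformation $\kx\to B$ of $X$ with a nowhere vanishing relative holomorphic $n$-form $(\Psi_t)_{t\in B}$, such that
\[P\colon B\to\IP\bigl(H^n(X,\IC)\bigr),\qquad t\mapsto\IC[\Psi_t],\]
is an embedding.
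\end{prop}
\begin{proof}
\emph{The forms.} The left hand side of \eqref{eq: main} is a continuous polynomial map
\[\ka^{0,0}\oplus\ka^{0,1}(\kt_X)\to\ka^{n,0}\oplus\ka^{n-1,1}.\]
It sends $(1,0)$ to $\Omega$. Its derivative there is $(g,\xi)\mapsto L(g\Omega+\xi\lrcorner\,\Omega)$, which is an isomorphism because $\Omega$ has no zeros. By the inverse function theorem, \eqref{eq: main} has a solution $(f_t,\phi_t)$ that is holomorphic in $t$ and equals $(1,0)$ at $t=0$. Its Taylor coefficients are smooth, since \eqref{eq: main} determines them recursively through bundle operations and $L^{\pm1}$.

Put $\Psi_t=f_tE_{\phi_t}\Omega\in F^n_{\phi_t}$. Then $d\Psi_t\in F^{n-1}_{\phi_t}$ by \eqref{eq: Leibniz}, and $\pi_{n-1}L\Psi_t=\Omega+t$ is $\delbar$-closed. Proposition~\ref{prop: closed} gives $d\Psi_t=0$.

\emph{The complex structure.} For small $B$, the forms $\theta_1,\dots,\theta_n,dt_1,\dots,dt_N$ span the $(1,0)$-forms of an almost complex structure of class $C^4$ on $X\times B$. The form
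\[\Theta=\Psi_t\wedge dt_1\wedge\dots\wedge dt_N\]
is nowhere zero and of type $(n+N,0)$. It is closed, as $\Psi_t$ is closed on $X$ and holomorphic in $t$. For a $(1,0)$-form $\theta$ we thus have $d\theta\wedge\Theta=d(\theta\wedge\Theta)=0$, that is, $(d\theta)^{0,2}=0$. By (N) we obtain a complex manifold $\kx$. The projection to $B$ is a proper holomorphic submersion with central fibre $X$. The form $\Theta$ is holomorphic, and so is the relative form $(\Psi_t)$ which it induces.

\emph{The periods.} Let $\dot\Psi$ be the derivative of $\Psi_t$ at $0$ in a direction $v\in\kh^{n-1,1}$, and let $c\in\IC$. By \eqref{eq: main} we have $L(c\Omega+\dot\Psi)=c\Omega+v$, so $c\Omega+\dot\Psi$ is $\delbar^*$-closed by \eqref{eq: L}. If it is exact, then it vanishes by Lemma~\ref{lem: exact}, whence $c=0$ and $v=0$. This says that $[\Omega]\neq0$ and that $dP_0$ is injective.
\end{proof}

\subsection{Universality}\label{sect: universal}
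Periods depend only on the isomorphism class of a deformation, so they determine the classifying map. We spell out this familiar principle, allowing non-reduced bases.

\begin{lem}\label{lem: unique}
If two maps of germs $g_1,g_2\colon(S,0)\to(B,0)$ induce isomorphic deformations of $X$, then $g_1=g_2$.
\end{lem}
\begin{proof}
By Krull's intersection theorem we may assume that $A=\ko_{S,0}$ is Artinian. Let $\ky$ be the common pullback of $\kx$. The sheaf $\ko_\ky$ has a filtration with $\dim_\IC A$ graded pieces, each isomorphic to $\ko_X$, so $H^0(\ko_\ky)=A$. Hence the two relative volume forms $g_1^*\Psi$ and $g_2^*\Psi$ on $\ky$ differ by a unit of $A$.

The relative holomorphic de Rham complex of $\ky$ resolves the constant sheaf $A$. Relative $n$-forms therefore have classes in $H^n(X,\IC)\otimes A$, and forming these classes commutes with base change. So the pullbacks of $t\mapsto[\Psi_t]$ under $g_1$ and $g_2$ differ by a unit, which means $P\circ g_1=P\circ g_2$. As $P$ is an embedding, $g_1=g_2$.
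\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\,(i)]
By (K), the family $\kx$ is induced by a map
\[g\colon(B,0)\to\Def(X)\subset(H^1(X,\kt_X),0).\]
A tangent vector in $\ker dg_0$ induces the trivial first order deformation, so it is zero by Lemma~\ref{lem: unique}. Since $\dim B=h^1(X,\kt_X)$, the map $g$ is an isomorphism onto the germ $(H^1(X,\kt_X),0)$. The equations of $\Def(X)$ pull back to zero under $g$, so they vanish identically. Thus $\Def(X)$ is smooth and $\kx$ is the Kuranishi family. It is universal by (K) and Lemma~\ref{lem: unique}.
\end{proof}

\subsection{Properties of the nearby fibres}\label{sect: stability}
Every small deformation of $X$ is now a fibre $X_t$ of $\kx$, and $\Psi_t$ trivialises its canonical bundle. The remaining assertions of (ii) are well known (see \cite[Ch.~9]{Voisin} and \cite{AT}). We deduce them from Proposition~\ref{prop: closed}, with an extension formula of the kind used in \cite{LZ,LS}.

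\begin{proof}[Proof of Theorem~\ref{thm: main}\,(ii)]
Fix $p$ and $k$. The operator $\pi_pLE_{\phi_t}$ on the $k$-forms in $F^p$ equals $L$ at $t=0$, so it is invertible for small $t$. For a harmonic $k$-form $\gamma\in F^p$ we define the family
\[\gamma_t=E_{\phi_t}(\pi_pLE_{\phi_t})^{-1}\gamma\in F^p_{\phi_t},\qquad\text{so that}\quad\pi_pL\gamma_t=\gamma.\]
Now $F^\bullet_{\phi_t}$ is the Hodge filtration of the complex manifold $X_t$, and so is preserved by $d$. By Proposition~\ref{prop: closed} the form $\gamma_t$ is closed. Its class lies in $F^pH^k(X_t)$; finite regularity does no harm here, since currents and smooth forms compute the same filtered cohomology.

The form $\gamma_0=L^{-1}\gamma$ is $\delbar^*$-closed. By Lemma~\ref{lem: exact}, the linear map $\gamma\mapsto[\gamma_t]$ is injective for $t=0$, hence for small $t$. Together with semicontinuity this gives
\[\sum_{r\geq p}h^{r,k-r}(X)\leq\dim F^pH^k(X_t)\leq\sum_{r\geq p}h^{r,k-r}(X_t)\leq\sum_{r\geq p}h^{r,k-r}(X),\]
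so equality holds throughout. For $p=0$ this is the degeneration for $X_t$. For general $p$ it shows that the classes $[\gamma_t]$ fill $F^pH^k(X_t)$, which therefore varies holomorphically with $t$. Being complementary is an open condition on pairs of subspaces, so by (D) the $\del\delbar$-Lemma passes from $X$ to $X_t$.

Finally, let $\sigma$ be a holomorphic symplectic form and take $p=k=2$ and $\gamma=\sigma$. For reasons of type, $\sigma$ is harmonic and $L\sigma=\sigma$. So $\sigma_t$ is a closed $(2,0)$-form on $X_t$ with $\sigma_0=\sigma$. It is holomorphic, and it is non-degenerate for small $t$.
\end{proof}

\section{Local Torelli in the symplectic case}\label{sect: torelli}
Let $\sigma$ be a holomorphic symplectic form on $X$, write $n=2m$, and take $\Omega=\sigma^m$. We have just seen that $\kp(t)=F^2H^2(X_t)$ is holomorphic in $t$. The periods of $2$-forms determine those of the volume form, and this is all that is needed.

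\begin{proof}[Proof of Theorem~\ref{thm: main}\,(iii)]
Suppose that $d\kp_0(v)=0$. Then the derivative $\dot\sigma$ of $[\sigma_t]$ in the direction $v$ lies in $H^{2,0}(X)$. The derivative of $[\sigma_t]^m$ is therefore $m[\sigma]^{m-1}\dot\sigma\in\IC[\Omega]$. But $\sigma_t^m$ is a holomorphic volume form on $X_t$, so $[\sigma_t]^m$ spans the line $P(t)$. Hence $dP_0(v)=0$, and $v=0$ by Proposition~\ref{prop: family}.
\end{proof}

When $h^{2,0}(X)=1$, Beauville's computation \cite{Bea} identifies the image. Scale $\sigma$ so that $\int_X(\sigma\bar\sigma)^m=1$. The Beauville--Bogomolov--Fujiki form is then
\[q_\sigma(\alpha)=\frac m2\int_X\alpha^2(\sigma\bar\sigma)^{m-1}+(1-m)\int_X\alpha\,\sigma^{m-1}\bar\sigma^m\int_X\alpha\,\sigma^m\bar\sigma^{m-1}.\]

\begin{cor}
If $X$ also satisfies the $\del\delbar$-Lemma and $h^{2,0}(X)=1$, then $\kp$ is a local isomorphism to
$\{\IC\alpha\in\IP(H^2(X,\IC))\mid q_\sigma(\alpha)=0,\ q_\sigma(\alpha+\bar\alpha)>0\}$.
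\end{cor}
\begin{proof}
Near $\IC\sigma$, each line has a unique generator $\alpha=\sigma+\beta+\mu\bar\sigma$ with $\beta\in H^{1,1}(X)$ and $\mu\in\IC$. Comparing types, we find
\[q_\sigma(\alpha)=\mu+\frac m2\int_X\beta^2(\sigma\bar\sigma)^{m-1}=\frac1{m+1}\int_X\alpha^{m+1}\bar\sigma^{m-1}.\]
By the first equality, the quadric is smooth at $\IC\sigma$, of dimension $h^{1,1}(X)=h^1(X,\kt_X)$. By the second, it contains the image of the immersion $\kp$, because $\sigma_t^{m+1}=0$. The inequality is an open condition and holds at $\sigma$.
\end{proof}

\section{The Albanese map}\label{sect: albanese}
In this section $X$ has a holomorphic volume form $\Omega$ and satisfies the $\del\delbar$-Lemma. Then holomorphic forms are closed, and conjugation gives bijections $H^{p,0}(X)\to H^{0,p}(X)$. The image of $H_1(X,\IZ)$ in $H^{1,0}(X)^*$ is a lattice, with quotient $\Alb(X)$. Let $a\colon X\to\Alb(X)$ be the Albanese map based at $x_0$. Let $\Gamma$ be the identity component of the automorphism group of $X$, a complex Lie group whose Lie algebra consists of the holomorphic vector fields \cite{BM}.

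The next result is proved in \cite[\S2]{ACRT}. We rely on the same two ingredients, conjugation and Serre duality.

\begin{thm}
The map $a$ is a surjective submersion whose fibres are connected and have trivial canonical bundle. The map $\Gamma\to\Alb(X)$, $g\mapsto a(gx_0)$, is a covering homomorphism. Non-zero holomorphic vector fields on $X$ have no zeros, and all stabilisers in $\Gamma$ are discrete.
\end{thm}
\begin{proof}
For a holomorphic vector field $v$ and a holomorphic $1$-form $\alpha$, the function $\alpha(v)$ is constant and $\alpha\wedge(v\lrcorner\,\Omega)=\alpha(v)\,\Omega$. So the pairing $(v,\alpha)\mapsto\alpha(v)$ is identified with the product $H^{1,0}\times H^{n-1,0}\to H^{n,0}$. Its conjugate
\[H^1(X,\ko_X)\times H^{n-1}(X,\ko_X)\to H^n(X,\ko_X)\]
is perfect by Serre duality, as $K_X$ is trivial. We obtain an isomorphism $b\colon H^0(X,\kt_X)\to H^{1,0}(X)^*$, and by the definition of $a$,
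\[da_x(v_x)=b(v),\qquad a(\exp(v)x)=a(x)+b(v)\qquad\text{for all }x\in X.\]
The first formula shows that $a$ is a submersion and that $v_x=0$ implies $v=0$. In particular, stabilisers are discrete. The second shows that $a$ is surjective. Since exponentials generate $\Gamma$, it also shows that $g\mapsto a(gx_0)$ is a homomorphism with differential $b$, hence a covering.

The fibres have trivial normal bundle, so they have trivial canonical bundle by adjunction. They are connected by the homotopy sequence of the fibre bundle $a$, because $\pi_1(X)\to\pi_1(\Alb(X))$ is onto by construction.
\end{proof}

\end{document}
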